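\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=430pt,heightrounded]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Eff}{\Lambda_{\mathrm{eff}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rk}
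\DeclareMathOperator{\ord}{ord}

\title[Manin's $b$-constant on special fibers]{Deformation invariance and semicontinuity of Manin's $b$-constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Manin's $b$-constant of a nef and big divisor is the same on every fiber of a smooth family of uniruled varieties in characteristic $0$, and also at every prime of good reduction. For flat families of uniruled varieties in characteristic $0$ with arbitrary singularities, we prove that the pair $(a,b)$ is upper semicontinuous in the lexicographic order. On a fiber with canonical singularities we give a sharp bound for the jump of $b$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a big $\Q$-divisor $L$ on a smooth projective variety $X$ over an algebraically closed field, and write $\Eff(X)\subset N^1(X)_\R$ for the pseudo-effective cone. Following \cite{BM90}, one sets
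\[a(X,L)=\min\{c\in\R\mid K_X+cL\in\Eff(X)\}\]
and lets $b(X,L)$ be the codimension of the smallest supported face of $\Eff(X)$ through $K_X+a(X,L)L$. In characteristic $0$, the constants of a singular variety are computed on a resolution. Given a family $f:X\to T$ with a divisor $L$ on $X$, we write $a(t)$ and $b(t)$ for the constants of the geometric fiber $X_{\ov t}$, and $\eta$ for the generic point of $T$.

Suppose that the characteristic is $0$, the fibers are uniruled, and $L$ is $f$-nef and $f$-big. Sengupta \cite[Theorem 1.2]{Sen19} proved that $b(t)=b(\eta)$ outside some proper closed subset of $T$, extending a result of Lehmann and Tanimoto \cite{LT17}. His argument shrinks the base several times. It does not locate the closed subset, even when $f$ is smooth, and it does not say what happens there. This paper treats the remaining fibers. For smooth families there are no exceptions, even in mixed characteristic.

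\begin{thm}\label{main1}
Let $T$ be an integral Noetherian scheme whose function field has characteristic $0$. Let $f:X\to T$ be a smooth projective morphism with geometrically connected fibers, and let $L\in\Pic(X)_\Q$ be $f$-nef and $f$-big. If $X_{\ov\eta}$ is uniruled, then
\[a(t)=a(\eta)\quad\text{and}\quad b(t)=b(\eta)\qquad\text{for every }t\in T.\]
\end{thm}

The Picard number of the fibers is allowed to jump. The theorem shows, for instance, that the geometric constants of a uniruled variety over a number field are preserved at every prime where the variety has smooth projective reduction and $L$ stays nef.

For singular fibers we order the pairs $(a,b)$ lexicographically. If $Y$ is a projective variety with canonical singularities, let $e(Y)$ be the number of exceptional divisors over $Y$ of discrepancy $0$, and let $\sigma(Y)=\dim\Cl(Y)_\Q/\Pic(Y)_\Q$.

\begin{thm}\label{main2}
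Let $f:X\to T$ be a flat projective morphism of varieties over an algebraically closed field $k$ of characteristic $0$, with $X_{\ov\eta}$ integral and uniruled. Let $L$ be an $f$-nef and $f$-big $\Q$-Cartier $\Q$-divisor.
\begin{itemize}
\item[(a)] If $Y$ is a component of multiplicity one of a geometric fiber and $L|_Y$ is big, then
\[\big(a(Y,L|_Y),\,b(Y,L|_Y)\big)\ \geq\ \big(a(\eta),\,b(\eta)\big).\]
\item[(b)] If all fibers are geometrically integral, then $t\mapsto(a(t),b(t))$ takes finitely many values and is upper semicontinuous in the Zariski topology.
\item[(c)] If $X_{\ov t}$ is a variety with canonical singularities, then $a(t)=a(\eta)$ and
\[0\leq b(t)-b(\eta)\leq e(X_{\ov t})+\sigma(X_{\ov t}).\]
In particular, $b(t)=b(\eta)$ whenever $X_{\ov t}$ is $\Q$-factorial and terminal.
\end{itemize}
\end{thm}

The upper bound in (c) is attained, and $b$ alone is neither upper nor lower semicontinuous. Part (a) fails for multiple components. If $L$ is only $f$-big, then $b$ need not be constant on any open subset of $T$. Examples are given in Section \ref{examples}.

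In characteristic $p$, Lehmann and Tanimoto \cite[Definition 2.4]{LT26} define the $b$-constant as the dimension of the cone of nef curve classes orthogonal to $K_X+a(X,L)L$. We denote this number by $b^\vee(X,L)$. It equals $b(X,L)$ on all the varieties occurring in Theorems \ref{main1} and \ref{main2}.

\begin{thm}\label{main3}
Let $T$ be any integral Noetherian scheme, let $f$ and $L$ be as in Theorem \ref{main1}, and assume $a(\eta)>0$. For every $t\in T$ we have $a(t)=a(\eta)$ and
\[0\leq b^\vee(t)-b^\vee(\eta)\leq\rho(X_{\ov t})-\rho(X_{\ov\eta}).\]
If $X_{\ov\eta}$ is rationally chain connected, then $b^\vee$ is constant on $T$.
\end{thm}

We have not been able to decide whether $b^\vee$ stays constant in equal characteristic $p$ when the Picard number jumps.

Our subject is the $b$-constant. In characteristic $0$, the statements about $a$ are variants of the invariance and lower semicontinuity of plurigenera \cite{Siu02,Nak04,Tky07}. For $b$, the closest result on special fibers that we know of is due to de Fernex and Hacon \cite{dFH11}, who showed that the whole pseudo-effective cone is locally constant in families of $\Q$-factorial terminal Fano varieties. Outside the Fano case the cone can change arbitrarily close to $K_X+aL$. This already happens for $L=-K_X$ when $\PP^1\times\PP^1$ specializes to $\mathbb{F}_2$.

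Manin's conjecture predicts that the number of rational points of height at most $B$, outside a thin set, grows like $B^a(\log B)^{b-1}$. The lexicographic order therefore compares predicted growth rates, and it underlies the conjectural exceptional set of \cite{LST22}. Theorem \ref{main2}(b) says that, over large enough number fields, the predicted growth rate never drops under specialization.

The proofs rest on three ideas. First, the span of the nef curve classes orthogonal to $K_X+aL$ can be recovered from the volumes of divisors $K_X+(\text{ample})$. The tool for this is Diskant's inequality, used in the spirit of \cite{BFJ09}. Since these volumes are constant in smooth families, $b^\vee$ cannot drop. Second, we decompose the diagonal along the canonical fibration of the generic fiber, by the method of Bloch and Srinivas \cite{BS83}. This shows that new line bundles on a special fiber contribute nothing to $b$. Third, for a component $Y$ of a degenerate fiber, we run a $(K_X+Y+aL)$-MMP and then a $(-Y)$-MMP over its canonical model. Afterwards $Y$ is a union of fibers of the canonical fibration, and we can compare Picard numbers of these fibers.

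Section 2 collects the preliminaries. Section 3 gives the lower bound for smooth fibers. Section 4 gives the upper bound and proves Theorems \ref{main1} and \ref{main3}. Theorem \ref{main2} is proved in Section 5.

\section{Preliminaries}

Varieties are integral, and the fibers of our families have dimension $n\geq1$.

\subsection{Specialization}\label{spec}
Throughout, $R$ is a complete discrete valuation ring with algebraically closed residue field, and $\Spec R=\{\eta,0\}$. For a point $t\neq\eta$ of an integral Noetherian scheme $T$, there is such a ring with a morphism $\Spec R\to T$ sending $\eta$ to $\eta$ and $0$ to $t$. The numbers $a,b,b^\vee,\rho$ do not change under extensions of algebraically closed fields. So it suffices to prove Theorems \ref{main1} and \ref{main3} over $R$. We may also replace $R$ by its integral closure in a finite extension of its fraction field, which leaves the special fiber unchanged.

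For $X$ flat and projective over $R$, there is a specialization map
\[\spe:\CH_*(X_{\ov\eta})_\Q\to\CH_*(X_0)_\Q.\]
It preserves effectivity, and it commutes with proper push-forward and with intersection by line bundles on $X$ \cite[\S20.3]{Ful98}. If the geometric fibers are normal, then $X$ is smooth over $R$ at their points of codimension one, so $\spe K_{X_{\ov\eta}}=K_{X_0}$. If $X$ is smooth over $R$, then $\spe$ induces an injection $N^1(X_{\ov\eta})_\R\to N^1(X_0)_\R$ \cite[Proposition 3.6]{MP12}.

\subsection{Geometric invariants}
For a pseudo-effective class $N$ on a smooth projective variety $X$, put
\[\cF(X,N)=\{\alpha\in N_1(X)_\R\mid \alpha\geq0\text{ on }\Eff(X),\ N\cdot\alpha=0\}.\]
The smallest supported face through $N$ is $\Eff(X)\cap\cF(X,N)^\perp$. For $N=K_X+a(X,L)L$ we have $b^\vee(X,L)=\dim\cF(X,N)$.

Now let $X$ be any normal variety. A class in $\Cl(X)_\Q$ is \emph{effective} if it contains an effective $\Q$-divisor. For an effective class $N$, define the subspace
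\[V(X,N)=\{D\in\Cl(X)_\Q\mid N\pm\epsilon D\text{ are both effective for some }\epsilon\in\Q_{>0}\},\]
and let $\beta(X,N)$ be its codimension. Equivalently, $V(X,N)$ is spanned by the components of the effective $\Q$-divisors in the class $N$.

Suppose that $X$ is smooth and projective, and that $N=K_X+a(X,L)L$ is rational and effective. If $N\pm\epsilon D$ are effective, then both lie in every face through $N$. Hence $V(X,N)$ maps into the span of every such face, and
\begin{equation}\label{three}
b^\vee(X,L)\leq b(X,L)\leq\beta(X,N).
\end{equation}

\subsection{Minimal and canonical models}\label{mmp}
In this subsection the ground field is algebraically closed of characteristic $0$. Let $(X,\Delta)$ be a $\Q$-factorial klt pair, projective over a normal quasi-projective variety $U$, where $\Delta$ is a $\Q$-divisor that is big over $U$. By \cite[Corollaries 1.4.2 and 3.9.2]{BCHM10}, a $(K_X+\Delta)$-MMP over $U$ with ample scaling ends with a Mori fiber space or with a minimal model $\phi:X\dashrightarrow X'$. In the second case there is a morphism $\pi:X'\to Z$ over $U$ with $\pi_*\cO_{X'}=\cO_Z$, such that $K_{X'}+\phi_*\Delta\sim_\Q\pi^*H$ with $H$ ample over $U$. We call $\pi$ the canonical fibration.

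The next two lemmas are the two halves of a known description of $b$ (see \cite{LTT18,Sen19}), stated in the generality we need.

\begin{lem}\label{lower}
Let $Y$ be a smooth projective variety and $N$ a pseudo-effective $\Q$-divisor on $Y$. Let $\psi:Y\dashrightarrow Y'$ be a birational contraction to a normal projective variety. Let $\pi:Y'\to Z$ be a surjective morphism whose generic fiber $F$ has dimension $d\geq1$. If $\psi_*N$ is $\Q$-linearly equivalent to a pull-back from $Z$, then
\[\dim\cF(Y,N)\geq\rk\big(\Pic(Y')_\Q\to N^1(F)_\Q\big).\]
\end{lem}

\begin{proof}
For ample divisors $H_1,\dots,H_{d-1}$ on $F$, consider the functional
\[D\longmapsto(\psi_*D)|_F\cdot H_1\cdots H_{d-1}.\]
Computing it on a common resolution of $Y$ and $Y'$ shows that it depends only on the numerical class of $D$. It is nonnegative on effective divisors and vanishes on $N$, so it lies in $\cF(Y,N)$. If all these functionals vanish on $D$ and $\psi_*D$ is $\Q$-Cartier, then $(\psi_*D)|_F\equiv0$ by the Hodge index theorem. The inequality follows, since every divisor on $Y'$ is the push-forward of its strict transform.
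\end{proof}

\begin{lem}\label{upper}
Let $(X,\Delta)$ be as above, with $U$ affine, and let $N\sim_\Q K_X+\Delta$. Suppose that the MMP ends with a minimal model, and let $F$ be the generic fiber of the canonical fibration. Then $N$ is effective and $\beta(X,N)\leq\rho(F)$.
\end{lem}

\begin{proof}
On a common resolution $p:W\to X$, $q:W\to X'$ we have
\begin{equation}\label{zariski}
p^*N\sim_\Q q^*\pi^*H+E,
\end{equation}
where $H$ is ample and $E\geq0$ contains the strict transform of every $\phi$-exceptional divisor. So $N$ is effective, and $V(X,N)$ contains all prime divisors that are $\phi$-exceptional or do not dominate $Z$. The quotient of $\Cl(X)_\Q$ by these divisors is $\Cl(F)_\Q$, which equals $\Pic(F)_\Q$ because $X'$ is $\Q$-factorial. Finally, $(F,\phi_*\Delta|_F)$ is a klt pair with big boundary and $\Q$-trivial log canonical class. So $F$ is of Fano type, $H^1(F,\cO_F)=0$, and $\Pic(F)_\Q=N^1(F)_\Q$.
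\end{proof}

\begin{prop}\label{char0}
Let $X$ be a smooth projective uniruled variety and $L$ a nef and big $\Q$-divisor. Put $a=a(X,L)$ and $N=K_X+aL$.
\begin{itemize}
\item[(1)] We have $a\in\Q_{>0}$, the class $N$ is effective, and $b^\vee(X,L)=b(X,L)=\beta(X,N)$.
\item[(2)] After replacing $X$ by a higher smooth model, there is a surjective morphism $g:X\to Z$ with rationally connected geometric generic fiber, such that $N-g^*H$ is effective for some ample $\Q$-divisor $H$ on $Z$.
\end{itemize}
\end{prop}

\begin{proof}
Uniruledness is equivalent to $a>0$ by \cite{BDPP13}, and $a$ is then rational by \cite[Theorem 2.16]{HTT15}. Choose $\Delta\sim_\Q aL$ with $(X,\Delta)$ klt. Since $N$ is pseudo-effective and not big, we obtain a canonical fibration whose generic fiber $F$ has positive dimension. The map $\Pic(X')_\Q\to N^1(F)_\Q$ is onto, so Lemmas \ref{lower} and \ref{upper} give $\beta(X,N)\leq\rho(F)\leq b^\vee(X,L)$. With \eqref{three}, this proves (1). Part (2) follows from \eqref{zariski}, because varieties of Fano type are rationally connected \cite{Zha06,HM07}.
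\end{proof}

\subsection{Volumes}
The following facts hold on a projective variety of dimension $n$ over any algebraically closed field. The volume is continuous on $N^1(X)_\R$, is positive exactly on big classes, and does not decrease when a pseudo-effective class is added. If $M$ is big and $P_m$ is the moving part of $|mM|$ on the normalized blow-up of its base ideal, then $P_m^n/m^n$ is arbitrarily close to $\vol(M)$ for sufficiently divisible $m$. This is Fujita approximation \cite{Tak07}.

For nef and big classes $P,Q$ we have the Khovanskii--Teissier inequalities
\[P^i\cdot Q^{n-i}\geq(P^n)^{i/n}(Q^n)^{(n-i)/n}.\]
If $n\geq2$ and $s$ is the largest number for which $P-sQ$ is pseudo-effective, then Diskant's inequality states that
\begin{equation}\label{diskant}
\Big((P^{n-1}\cdot Q)^{\frac1{n-1}}-s\,(Q^n)^{\frac1{n-1}}\Big)^n\leq(P^{n-1}\cdot Q)^{\frac n{n-1}}-(P^n)(Q^n)^{\frac1{n-1}}.
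\end{equation}
See \cite[Theorem F]{BFJ09} in characteristic $0$ and \cite{Cut15} in general.

\section{The lower bound on smooth fibers}

This section is independent of the characteristic. We first describe $\cF(X,N)^\perp$ using only perturbations of $N$ in ample directions.

\begin{prop}\label{criterion}
Let $X$ be a smooth projective variety of dimension $n$. Let $N,A,D\in N^1(X)_\R$, with $N$ pseudo-effective and $A\pm D$ ample. Then $D\in\cF(X,N)^\perp$ if and only if, for both signs,
\begin{equation}\label{ratio}
\lim_{\delta\to0^+}\frac{\vol(N+\delta(A\pm D))}{\vol(N+\delta A)}=1.
\end{equation}
\end{prop}

\begin{proof}
The case $n=1$ is immediate, so let $n\geq2$. Put $M=N+\delta A$ and $M_\pm=M\pm\delta D$.

Suppose that $D\in\cF(X,N)^\perp$, and fix $0<\gamma<1$. Let $\Sigma$ be the compact slice of the dual cone of $\Eff(X)$ defined by $A\cdot\alpha=1$. The classes $\gamma A\pm D$ are positive on a neighborhood of $\Sigma\cap\cF(X,N)$ in $\Sigma$. On the rest of $\Sigma$, the class $N$ has a positive lower bound. So $\gamma A\pm D+cN$ are pseudo-effective for some $c>0$. For $\delta\leq\gamma/c$ it follows that $\gamma M\pm\delta D$ are pseudo-effective. Therefore
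\[(1-\gamma)^n\vol(M)\leq\vol(M_\pm)\leq(1+\gamma)^n\vol(M),\]
which proves \eqref{ratio}.

Conversely, assume \eqref{ratio}. Let $0<\delta<1$ and put $B_\pm=(1-\delta)\delta(A\pm D)$. We claim that there are a projective birational morphism $\mu:X'\to X$ and nef and big $\Q$-divisors $P_\pm$ on $X'$ such that
\[\mu^*M_\pm-P_\pm\ \text{ and }\ P_\pm-\mu^*B_\pm\ \text{ are pseudo-effective},\qquad P_\pm^n\geq(1-\delta)\vol(M_\pm).\]
Fix a sign. The class $M_\pm-B_\pm$ is big. Choose $\Q$-divisors $M'$ close to $M_\pm$ and $B'$ close to $B_\pm$, with $M_\pm-M'$ and $B'-B_\pm$ ample and $M'-B'$ big. For divisible $m$, the system $|mM'|$ contains the sum of a fixed divisor and the free system $|mB'|$. So its moving part exceeds the pull-back of $mB'$ by an effective class. Let $P_\pm$ be this moving part divided by $m$. The claim follows from Fujita approximation, after passing to a common model for the two signs.

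Put $v=\vol(M)$ and let $\delta\to0$. By \eqref{ratio}, $P_\pm^n=(1+o(1))v$. The Khovanskii--Teissier inequalities give $P_+^i\cdot P_-^{n-i}\geq(1-o(1))v$ for all $i$. On the other hand,
\[\sum_i\binom ni P_+^i\cdot P_-^{n-i}=(P_++P_-)^n\leq\vol(M_++M_-)=2^nv.\]
So every mixed product equals $(1+o(1))v$. By \eqref{diskant}, the class $P_+-sP_-$ is pseudo-effective for some $s=1-o(1)$. Hence $M_+-sB_-$ is pseudo-effective. Intersecting with $\alpha\in\cF(X,N)$ and dividing by $\delta$ gives
\[(A+D)\cdot\alpha\geq s(1-\delta)(A-D)\cdot\alpha.\]
In the limit, $D\cdot\alpha\geq0$. Exchanging the signs gives $D\cdot\alpha=0$.
\end{proof}

In characteristic $0$ the next lemma follows from the invariance of twisted plurigenera \cite{Siu02}. We need it in every characteristic, so we include a proof. The induction is modeled on those of Siu and P\u{a}un \cite{Siu02,Pau07}, with Wronskians in place of the Ohsawa--Takegoshi theorem.

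\begin{lem}\label{volume}
Let $X$ be smooth and projective over $R$ with geometrically connected fibers, and put $K=K_{X/R}$. For every ample $\R$-divisor $B$ on $X$, the class $K+B$ has the same volume on $X_0$ and on $X_{\ov\eta}$.
\end{lem}

\begin{proof}
By continuity we may assume that $B$ is a $\Q$-divisor. Put $N=K+B$, and use subscripts for restrictions to the fibers. Semicontinuity gives $\vol(N_0)\geq\vol(N_\eta)$. We may therefore assume that $N_0$ is big and prove the opposite inequality.

Let $M$ be a $\Q$-divisor on $X$, let $G$ be an effective $\Q$-divisor on $X_0$, and put $P=M_0-G$. Say that $(M,G)$ \emph{extends} if $P$ is ample and, for all sufficiently divisible $m$, every section of $mM_0$ vanishing along $mG$ lifts to $X$. To verify this, it is enough to find one $m$ for which the liftable sections vanishing along $mG$ form a very ample subsystem $U\subset H^0(X_0,mP)$. Indeed, $\mathrm{Sym}^lU\to H^0(X_0,lmP)$ is then onto for $l\gg0$.

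Fix a very ample divisor $A$ on $X$ and an effective $\Q$-divisor $G_1\sim_\Q N_0$. Suppose that $(M,G)$ extends and that $M_0-G\sim_\Q A_0$. We show that the pair
\begin{equation}\label{step}
\Big(M+\frac N{n+1},\ G+\frac{G_1}{n+1}\Big)
\end{equation}
has the same two properties. Take $m$ sufficiently divisible, and let $J$ be the bundle of relative $m$-jets of $\cO_X(mM)$. It has rank $r=\binom{n+m}n$ and a filtration with quotients $\mathrm{Sym}^i\Omega_{X/R}\otimes\cO_X(mM)$ for $0\leq i\leq m$. Hence
\[\det J=\cO_X\Big(rm\Big(M+\frac K{n+1}\Big)\Big).\]
Let $g$ be the section defining $mG$. Given $u_1,\dots,u_r\in H^0(X_0,mA_0)$, lift each $gu_i$ to a section $s_i\in H^0(X,mM)$. Multiplication by $g$ respects the filtrations on jets and acts by $g$ on each quotient. So
\[(j^ms_1\wedge\dots\wedge j^ms_r)|_{X_0}=g^r\cdot j^mu_1\wedge\dots\wedge j^mu_r.\]
Since $mA_0$ separates $m$-jets at every point, the sections $j^mu_1\wedge\dots\wedge j^mu_r$ have no common zero as the $u_i$ vary. Raise these Wronskians to a divisible power $l$ and multiply them by the sections of the very ample divisor $lrmB/(n+1)$ on $X$. The criterion above shows that $(M+N/(n+1),G)$ extends. Imposing further vanishing along $G_1/(n+1)$ proves the assertion about \eqref{step}.

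The pair $(A,0)$ extends. By induction, $(A+jN,jG_1)$ extends for every integer $j\geq0$.

Now take $q$ sufficiently divisible and a basis $g_1,\dots,g_h$ of $H^0(X_0,qN_0)$. Let $P_q$ be the moving part of $|qN_0|$ on the normalized blow-up $\mu$ of its base ideal. Fix $j\geq1$, and apply the previous paragraph to each $G_1=\frac1q\mathrm{div}(g_i)$. For sufficiently divisible $m$, all the sections
\[g_i^{jm}u,\qquad u\in H^0(X_0,mA_0),\quad 1\leq i\leq h,\]
lift to $H^0(X,m(A+jqN))$. The system they span defines a birational map and has moving part $m(\mu^*A_0+jP_q)$. So its image has degree at least $(mj)^nP_q^n$. Products of liftable sections lift, and linearly independent sections have linearly independent lifts. Thus
\[\vol\Big(N_\eta+\frac{A_\eta}{jq}\Big)\geq\frac{P_q^n}{q^n}.\]
Let $j\to\infty$ and apply Fujita approximation to $N_0$.
\end{proof}

\begin{prop}\label{smoothlower}
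Let $X$ be as in Lemma \ref{volume}, and let $L$ be a relatively nef and big $\Q$-divisor with $a(\eta)>0$. Then $a(0)=a(\eta)$ and
\[0\leq b^\vee(0)-b^\vee(\eta)\leq\rho(X_0)-\rho(X_{\ov\eta}).\]
\end{prop}

\begin{proof}
Fix an ample divisor $A$ on $X$. For $c\geq0$, the class $K+cL$ is pseudo-effective on a fiber exactly when $K+cL+\delta A$ has positive volume there for all $\delta>0$. By Lemma \ref{volume}, this condition is the same on both fibers. So $a(0)=a(\eta)$. Call this number $a$ and put $N=K+aL$.

View $W=N^1(X_{\ov\eta})_\R$ as a subspace of $N^1(X_0)_\R$. After a finite extension of $R$, it is spanned by line bundles on $X$. Let $D$ be an $\R$-divisor on $X$, scaled so that $A\pm D$ are ample. Then $aL+\delta A$ and $aL+\delta(A\pm D)$ are ample. By Lemma \ref{volume}, the ratios in \eqref{ratio} are the same on the two fibers. Proposition \ref{criterion} now gives
\[\cF(X_{\ov\eta},N_{\ov\eta})^\perp=W\cap\cF(X_0,N_0)^\perp.\]
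Comparing codimensions proves both inequalities.
\end{proof}

\section{Line bundles on the special fiber}

In this section $X$ is flat and projective over $R$, and its geometric fibers are normal varieties of dimension $n$.

Let $Y$ be a normal projective variety of dimension $n$. For $\Gamma\in\CH_n(Y\times Y)_\Q$ and $D\in\Pic(Y)_\Q$, put
\[\Gamma^*D=p_{1*}(p_2^*D\cap\Gamma)\in\Cl(Y)_\Q.\]
The diagonal sends $D$ to $D$. If $\Gamma$ is effective and $D$ is ample, then $\Gamma^*D$ is effective.

\begin{lem}\label{diagonal}
Suppose that in $\CH_n(X_{\ov\eta}\times X_{\ov\eta})_\Q$ the diagonal equals $\Gamma+\sum c_i[\Gamma_i]$, where $\Gamma$ is effective and the subvarieties $\Gamma_i$ do not dominate the first factor. If $A$ is ample on $X$, then
\[\Pic(X_0)_\Q\subset\spe\Cl(X_{\ov\eta})_\Q+V\big(X_0,\spe(\Gamma^*A)\big).\]
\end{lem}

\begin{proof}
After a finite extension of $R$, all the cycles are defined over $\eta$. For $D\in\Pic(X_0)$, specialization gives
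\[D=(\spe\Gamma)^*D+\sum c_i(\spe[\Gamma_i])^*D.\]
For small rational $\epsilon>0$ the classes $A_0\pm\epsilon D$ are ample, so $\spe(\Gamma^*A)\pm\epsilon(\spe\Gamma)^*D$ are effective. Thus the first term lies in $V(X_0,\spe(\Gamma^*A))$.

It remains to show that each $(\spe[\Gamma_i])^*D$ is a specialization. Let $\cG$ be the closure of $\Gamma_i$ in $X\times_RX$, and let $\cD=p_1(\cG)$. If $\dim\cD_\eta\leq n-2$, the class vanishes for dimension reasons. Otherwise $\dim\cD_\eta=n-1$. Choose a projective birational morphism $\cD'\to\cD$, with $\cD'$ integral, such that the strict transform $h:\cG'\to\cD'$ is flat. It has relative dimension one.

The scheme $\cD'$ is connected and proper over the complete ring $R$, so $\cD'_0$ is connected. Therefore $p_2^*D$ has the same degree $d$ on all fibers of $\cG'_0\to\cD'_0$. Since $[\cG'_0]=h^*[\cD'_0]$, we get
\[h_*\big(p_2^*D\cap[\cG'_0]\big)=d\,[\cD'_0].\]
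Specialization commutes with proper push-forward, so pushing this equality to $X_0$ gives $(\spe[\Gamma_i])^*D=d\spe[\cD_\eta]$.
\end{proof}

\begin{prop}\label{cartier}
Assume that the fraction field of $R$ has characteristic $0$, that $X_{\ov\eta}$ is uniruled, and that $L\in\Pic(X)_\Q$ is nef and big on $X_{\ov\eta}$. Then $N_0=K_{X_0}+a(\eta)L_0$ is effective, and
\[\rk\big(\Pic(X_0)_\Q\to\Cl(X_0)_\Q/V(X_0,N_0)\big)\leq b(\eta).\]
\end{prop}

\begin{proof}
Choose a resolution $\mu:Y\to X_{\ov\eta}$ with a morphism $g:Y\to Z$ as in Proposition \ref{char0}(2). Put $N_Y=K_Y+a(\eta)\mu^*L$. The linear map
\[\theta=\spe\circ\mu_*:\Cl(Y)_\Q\to\Cl(X_0)_\Q\]
preserves effectivity and sends $N_Y$ to $N_0$. So $N_0$ is effective, and $\theta$ maps $V(Y,N_Y)$ into $V(X_0,N_0)$. Since $\beta(Y,N_Y)=b(\eta)$, it suffices to prove that
\begin{equation}\label{span}
\Pic(X_0)_\Q\subset\mathrm{im}(\theta)+V(X_0,N_0).
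\end{equation}

Choose a subvariety $S\subset Y$ that is generically finite and dominant over $Z$, of degree $d$ say. Let $\Gamma_Y$ be $1/d$ times the closure in $Y\times Y$ of the generic fiber of $Y\times_ZS\to Z$. Over the geometric generic point of the first factor, $\Gamma_Y$ and the diagonal restrict to zero-cycles of degree one on the same fiber of $g$. This fiber is rationally connected, so the two zero-cycles agree in $\CH_0\otimes\Q$. As in \cite{BS83}, taking norms and applying the localization sequence shows that the diagonal minus $\Gamma_Y$ is equivalent to a $\Q$-cycle that does not dominate the first factor. Hence Lemma \ref{diagonal} applies to $\Gamma=(\mu\times\mu)_*\Gamma_Y$.

Let $A$ be very ample on $X$. We have $\Gamma^*A=\mu_*E$, where $E=\Gamma_Y^*\mu^*A$. A general member of $|\mu^*A|$ meets $S$ in a set that does not dominate $Z$. So $E$ is represented by an effective $\Q$-divisor that does not dominate $Z$. By Proposition \ref{char0}(2), $N_Y-\epsilon E$ is effective for small rational $\epsilon>0$. Applying $\theta$ shows that $N_0-\epsilon\spe(\Gamma^*A)$ is effective, and therefore
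\[V\big(X_0,\spe(\Gamma^*A)\big)\subset V(X_0,N_0).\]
Since $\mu_*$ is onto, Lemma \ref{diagonal} gives \eqref{span}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By \S\ref{spec} we may take $T=\Spec R$. Proposition \ref{smoothlower} gives $a(0)=a(\eta)$. Since $X_0$ is smooth, $\Pic(X_0)=\Cl(X_0)$. Proposition \ref{char0}, Proposition \ref{smoothlower}, the inequalities \eqref{three} and Proposition \ref{cartier} give, in this order,
\[b(\eta)=b^\vee(\eta)\leq b^\vee(0)\leq b(0)\leq\beta(X_0,N_0)\leq b(\eta).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Again take $T=\Spec R$. The first assertion is Proposition \ref{smoothlower}. Suppose that $X_{\ov\eta}$ is rationally chain connected. Then $\CH_0\otimes\Q=\Q$ over every algebraically closed extension of the ground field. By the argument of \cite{BS83} used above, Lemma \ref{diagonal} applies with $\Gamma=X_{\ov\eta}\times\{x\}$. Here $\Gamma^*A=0$ and $V(X_0,0)=0$. So $\rho(X_0)=\rho(X_{\ov\eta})$, and $b^\vee(0)=b^\vee(\eta)$.
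\end{proof}

\section{Singular fibers}

We now work over an algebraically closed field $k$ of characteristic $0$. The main case of Theorem \ref{main2} is a family over a curve.

\begin{prop}\label{curve}
Theorem \ref{main2}(a) holds when $T$ is a smooth curve and $Y$ lies over a closed point $0\in T$.
\end{prop}

\begin{proof}
\emph{Step 1: preparation.} Since $Y$ has multiplicity one, $f$ is smooth at the generic point of $Y$. This remains true after any base change. Resolve $X$, make a finite base change, and resolve again, never blowing up that point. We may then assume that $X$ and $Y$ are smooth, that $T$ is affine, and that $\Cl(X)_\Q\to N^1(X_{\ov\eta})_\Q$ is onto.

We claim that $L\sim_\Q A+E$, where $A$ is ample, $E\geq0$ and $Y\not\subset\Supp E$. Let $A_1$ be an ample divisor and put $M_m=mL-A_1$, for divisible $m$. We use asymptotic Riemann--Roch for nef divisors \cite[Theorem 1.4.40]{Laz04}. The image of $H^0(X,M_m)$ in $H^0(X_0,M_m)$ has dimension
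\[h^0(X_\eta,M_m)=(L^n\cdot X_0)\,m^n/n!+o(m^n).\]
The kernel of $H^0(X_0,M_m)\to H^0(Y,M_m)$ has dimension $(L^n\cdot(X_0-Y))\,m^n/n!+o(m^n)$. As $L^n\cdot Y>0$, for large $m$ some section of $M_m$ does not vanish on $Y$. This proves the claim.

Fix $c\in\Q_{>0}$ and put
\[N=K_X+Y+cL,\qquad N_Y=K_Y+cL|_Y\sim_\Q N|_Y.\]
For small rational $\epsilon>0$, let $\Delta\sim_\Q cL$ be the sum of $c\epsilon E$ and a general effective $\Q$-divisor in the ample class $c((1-\epsilon)L+\epsilon A)$. Then $(X,Y+\Delta)$ is plt and $\lfloor Y+\Delta\rfloor=Y$. By varying $\Delta$, we can make the order of $\Delta|_Y$ along any prescribed divisor over $Y$ arbitrarily small. Absorbing a small multiple of $Y$ into the ample part shows that $Y+\Delta$ is $\Q$-linearly equivalent to a big klt boundary. So \S\ref{mmp} applies to $N$.

\smallskip
\emph{Step 2: restricting the MMP to $Y$.} This step adapts an argument from \cite{dFH11,HMX13}. Let $X\dashrightarrow X'$ be a sequence of divisorial contractions and flips over $T$, each of which is $N$-negative or $N$-trivial. Assume that $Y$ is not contracted, and denote strict transforms by primes. We claim that $Y'$ is normal, that $\psi:Y\dashrightarrow Y'$ is a birational contraction, and that
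\begin{equation}\label{restrict}
N'|_{Y'}\sim_\Q\psi_*N_Y.
\end{equation}

Take a common resolution $p:W\to X$, $q:W\to X'$ on which the strict transform $Y_W$ of $Y$ is smooth. Then
\[p^*(K_X+Y+\Delta)=q^*(K_{X'}+Y'+\Delta')+G,\]
where $G\geq0$ is $q$-exceptional and does not depend on the choice of $\Delta$. So $(X',Y'+\Delta')$ is plt, and $Y'$ is normal by \cite[Proposition 5.51]{KM98}. Adjunction gives $(K_{X'}+Y'+\Delta')|_{Y'}=K_{Y'}+\Theta$ with $\Theta\geq0$. On $Y_W$ we obtain
\begin{equation}\label{onY}
p^*(K_Y+\Delta|_Y)=q^*(K_{Y'}+\Theta)+G|_{Y_W}.
\end{equation}
Let $P$ be a prime divisor on $Y'$, and let $k_P\geq0$ be its discrepancy with respect to $(Y,0)$. Comparing discrepancies along $P$ in \eqref{onY} gives
\[k_P+\ord_P\Theta+\ord_P(G|_{Y_W})=\ord_P(\Delta|_Y).\]
All three terms on the left are nonnegative, and the first and third do not depend on $\Delta$. The right side can be made arbitrarily small. Hence $k_P=0$ and $\ord_P(G|_{Y_W})=0$. Since $Y$ is smooth, the first equality means that $P$ is a divisor on $Y$, so $\psi$ is a birational contraction. By the second equality, pushing \eqref{onY} forward to $Y'$ gives \eqref{restrict}.

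\smallskip
\emph{Step 3: the $a$-constant.} Suppose that $N_Y$ is pseudo-effective. As $L|_Y$ is nef and big, $N_Y$ is effective by \S\ref{mmp}. Run an $N$-MMP over $T$ with scaling. As long as $Y$ has not been contracted, \eqref{restrict} shows that no $N'$-negative curve in $Y'$ passes through a general point of $Y'$.

It follows that the next step cannot contract $Y'$. Nor can it be of fiber type. Indeed, its fiber through a general point of $Y'$ would have positive dimension and would lie in $X'_0$, which coincides with $Y'$ near that point. So the MMP ends with a minimal model $X'$ on which $Y$ survives. In particular $N_\eta$ is effective, and $a(\eta)\leq c$. This holds for every rational $c>\max\{a(Y,L|_Y),0\}$. Since $a(\eta)>0$, we conclude that $a(\eta)\leq a(Y,L|_Y)$.

\smallskip
\emph{Step 4: the $b$-constant.} Suppose that $a(\eta)=a(Y,L|_Y)$, and let $c$ be this rational number. Let $\pi:X'\to Z$ be the canonical fibration of the minimal model from Step 3, and let $F$ be its generic fiber. Since $N_\eta$ is not big, $\dim F\geq1$. The surjection $\Cl(X)_\Q\to N^1(X_{\ov\eta})_\Q$ maps $V(X,N)$ into the span of the smallest supported face through $N_{\ov\eta}$. So Lemma \ref{upper} gives
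\begin{equation}\label{generic}
b(\eta)\leq\beta(X,N)\leq\rho(F).
\end{equation}

The pair $(X',\Delta')$ is klt, $\Delta'$ is big over $Z$, and $K_{X'}+\Delta'\sim_{\Q,Z}-Y'$. Run a $(K_{X'}+\Delta')$-MMP over $Z$ with scaling. Every step is $N$-trivial. Every contracted curve has positive intersection with the transform of $Y$, and so lies over $0\in T$. Thus all steps are birational and leave $F$ unchanged. None contracts $Y$, because a contracted divisor is negative on the contracted ray. We arrive at $\pi'':X''\to Z$ with $-Y''$ nef over $Z$.

If a fiber of $\pi''$ met $Y''$ without being contained in it, then by connectedness it would contain a curve of positive intersection with $Y''$. So $Y''$ is, as a set, a union of fibers. Let $F_0$ be the generic fiber of $Y''\to\pi''(Y'')$. It is then the support of an entire fiber of $\pi''$. In particular, $\dim F_0\geq\dim F\geq1$.

Let $D$ be a Cartier divisor on $X''$ that is numerically trivial on $F_0$, and let $A''$ be ample on $X''$. For every $m\in\mathbb{Z}$, the divisor $A''+mD$ is ample on $F_0$. By openness of ampleness it is ample on $F$. Hence $D|_F\equiv0$. As $X''$ is $\Q$-factorial, $\Pic(X'')_\Q\to N^1(F)_\Q$ is onto, and so
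\[\rk\big(\Pic(Y'')_\Q\to N^1(F_0)_\Q\big)\geq\rk\big(\Pic(X'')_\Q\to N^1(F_0)_\Q\big)\geq\rho(F).\]
Step 2 applies to $X\dashrightarrow X''$, and $N''$ is $\Q$-linearly equivalent to a pull-back from $Z$. Lemma \ref{lower} and \eqref{generic} now give
\[b(Y,L|_Y)\geq b^\vee(Y,L|_Y)\geq\rho(F)\geq b(\eta).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Over a dense open subset $U\subset T$, the fibers are geometrically integral, and a resolution of $X$ is smooth over $U$ and restricts to a resolution of each fiber. By Theorem \ref{main1}, $(a,b)$ is constant on $U$. This recovers \cite[Theorem 1.2]{Sen19}.

To prove (a) and (c) at a point $t$, extend $k$ to $\ov{k(t)}$, so that $t$ becomes a closed point. Then pull the family back to a smooth pointed curve $(C,0)\to(T,t)$ whose image meets $U$. This changes neither $X_{\ov t}$ nor $(a(\eta),b(\eta))$. Part (a) is now Proposition \ref{curve}.

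For (b), note that $L^n\cdot X_t$ is constant, so $L$ is big on every fiber. By (a), every fiber has $a(t)>0$ and is therefore uniruled. So the hypotheses of the theorem hold over every subvariety of $T$. By Noetherian induction, $T$ has a finite partition into irreducible locally closed strata on which $(a,b)$ is constant. Apply (a) over the closure of each stratum. It follows that each set of the form $\{t\mid(a(t),b(t))\geq(a_0,b_0)\}$ is a finite union of closures of strata.

For (c), work over $C$. Since $X_0$ is normal, so is $X_{\ov\eta}$. Proposition \ref{cartier} applies over $\widehat{\cO}_{C,0}$, so the $\Q$-Cartier class $N_0=K_{X_0}+a(\eta)L_0$ is effective. Let $\mu:Y\to X_0$ be a resolution with exceptional prime divisors $E_i$. Then
\[N_Y:=K_Y+a(\eta)\mu^*L_0=\mu^*N_0+\sum k_iE_i,\qquad k_i\geq0.\]
So $N_Y$ is effective, and $a(0)\leq a(\eta)$. By (a), we get $a(0)=a(\eta)$ and $b(0)\geq b(\eta)$.

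The same formula shows that $V(Y,N_Y)$ contains each $E_i$ with $k_i>0$. It also contains the strict transform of each component of an effective $\Q$-divisor in the class $N_0$. Thus $\mu_*$ maps $V(Y,N_Y)$ onto $V(X_0,N_0)$. The kernel of $\mu_*$ on $\Cl(Y)_\Q$ is spanned by the $E_i$, and at most $e(X_0)$ of them have $k_i=0$. With Propositions \ref{char0} and \ref{cartier}, we obtain
\[b(0)=\beta(Y,N_Y)\leq e(X_0)+\beta(X_0,N_0)\leq e(X_0)+\sigma(X_0)+b(\eta).\qedhere\]
\end{proof}

\section{Examples}\label{examples}

All examples are over $\mathbb{C}$.

\begin{exmp}[Both terms in Theorem \ref{main2}(c) are needed]
Take $L=\cO(1)$ on the two families of quadrics in $\PP^4$ given by
\[x_0x_1+x_2x_3+tx_4^2=0\qquad\text{and}\qquad x_0x_1+x_2^2+tx_3x_4=0.\]
For $t\neq0$ we have $(a,b)=(3,1)$. The special fibers are canonical, with $(e,\sigma)=(0,1)$ and $(1,0)$ respectively. Each has a crepant resolution that is a $\PP^2$-bundle over $\PP^1$, so each has $(a,b)=(3,2)$. The upper bound is attained in both cases.
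\end{exmp}

\begin{exmp}[$b$ can drop when $a$ jumps]
A smooth cubic surface with $L=\cO(1)$ has $(a,b)=(1,7)$. It specializes to the cone over a smooth plane cubic. On the ruled surface resolving this cone, $K+2L$ is numerically three times a ruling. So the cone has $(a,b)=(2,1)$.
\end{exmp}

\begin{exmp}[Multiplicity one is needed]
Let $\iota$ act on $\PP^3\times\PP^3\times\mathbb{A}^1$ by $(x,y,s)\mapsto(y,x,-s)$. Let $X$ be the quotient, mapped to $\mathbb{A}^1$ by $t=s^2$. Let $L$ be the $\Q$-Cartier class that pulls back to $\cO(1,1)$. A general fiber is $\PP^3\times\PP^3$ and has $(a,b)=(4,2)$. The special fiber is $2Y$, where $Y=\mathrm{Sym}^2\PP^3$. This is a $\Q$-factorial terminal variety of Picard number one with $-K_Y\sim_\Q4L|_Y$. So $Y$ has $(a,b)=(4,1)$.
\end{exmp}

\begin{exmp}[Nefness is needed, even for general fibers]
Let $(S_t,H_t)$ be a family of polarized K3 surfaces whose Picard number jumps on a Zariski dense set. Put $X_t=\PP(\cO_{S_t}\oplus\cO_{S_t}(H_t))$ and $L_t=-K_{X_t}$. The fibers are smooth and uniruled. The class $L_t$ is the sum of the two disjoint sections, one of which is big. So $L_t$ is big, $a(t)=1$, and $K_{X_t}+L_t=0$. Hence $b(t)=\rho(S_t)+1$, which is not constant on any nonempty Zariski open set.
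\end{exmp}

\end{document}
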